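# A short proof that Fitting ideals commute with projective limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu and Yin proved that, over the non-Noetherian Iwasawa algebra $\mathcal O[[T_1,T_2,\dots]]$, the Fitting ideal of a finitely generated limit of a surjective projective system is dense in the limit of the Fitting ideals. We give a half-page proof that uses only compactness and the fact that determinants respect congruences. It treats all higher Fitting ideals and a larger class of rings at once. We also show that the Fitting ideal of the limit need not be closed, and give a criterion for it to be closed.

## 1. Introduction

All rings are commutative with $1$.

### The theorem

Following [PY], a local ring is *$p$-admissible* if it is compact and Hausdorff in the adic topology of its maximal ideal, has residue characteristic $p$, and is an algebra over a principal ideal domain, free of finite rank as a module. Finite products of such rings are also called $p$-admissible. For a $p$-admissible ring $\mathcal O$, put

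$$P_n=\mathcal O[[T_1,\dots,T_n]],\qquad R=\mathcal O[[T_1,T_2,\dots]]=\varprojlim_n P_n,$$

where the transition maps send the last variable to $0$. Give $P_n$ the topology of coefficientwise convergence; for local $\mathcal O$, this is the adic topology of the maximal ideal of $P_n$. Give $R$ the projective limit topology. Put

$$\omega_m(T)=(1+T)^{p^m}-1,\qquad R_{n,m}=P_n/(\omega_m(T_1),\dots,\omega_m(T_n)),$$

and let $\iota\colon R\to\varprojlim_{n,m}R_{n,m}$ be the natural isomorphism.

**Theorem 1** (Popescu–Yin [PY, Theorem 5.1 and Corollary 5.2]). *Let $(A_{n,m})$ be a projective system of $R_{n,m}$-modules with surjective transition maps. Suppose that $X=\varprojlim A_{n,m}$ is finitely generated over $R$. Then for every $r\ge0$,*

$$\iota\Big(\overline{\operatorname{Fitt}^r_R(X)}\Big)=\varprojlim_{n,m}\operatorname{Fitt}^r_{R_{n,m}}(A_{n,m}).$$

*If $X$ is finitely presented, the closure may be omitted.*

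The proof in [PY] is written for $r=0$, and the extension to $r>0$ is stated there in a remark.

### Previous work

Greither and Kurihara [GK, Theorem 2.1] proved the original result, for torsion modules over $\mathbb Z_p[G][[T]]$ with $G$ a finite abelian $p$-group. Their method first bounds the number of relations of the modules, uniformly in the level. An element of the limit ideal is then a sum of boundedly many determinants at each level, and one takes limits of the matrices. Gambheera and Popescu [GP, Theorem 2.2] extended this method to limits $R$ of compact local rings, assuming that $X$ is killed by an element $f$ with $R/fR$ Noetherian of dimension at most one.

Such uniform bounds fail in higher dimension: the ideal $(p,T)^n$ of $\mathbb Z_p[[T]]$ needs $n+1$ generators. Popescu and Yin apply the method over finite free algebras over a principal ideal domain, and then reach Theorem 1 in four stages [PY, §§2–5]:

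1. one variable;
2. finitely many variables, by induction;
3. "well-structured" systems in infinitely many variables;
4. general systems.

These stages use exactness of compact projective limits, commutation of limits with tensor products, and interchange of multiple limits.

There are two more recent related arguments. Bullach and Burns [BB, §2.2], in their treatment of finitely presented modules, prove a lemma of this type for higher Fitting ideals over a projective limit of rings. They pass to the limit in exact sequences, using the vanishing of a first derived limit. Kumar [K] treats a system of quadratically presented modules over a horizontal Iwasawa algebra, using the Mittag-Leffler condition and compactness.

### What is new

The main contribution is the proof in §2. We apply compactness to the modules of relations *before* taking determinants. Modulo a fixed open ideal, the relations at every sufficiently high level are exactly the relations of $X$, so they have the same minors.

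The argument therefore needs no bound on the number of relations and no induction on the number of variables. It uses no theorem on exactness or interchange of limits, no tensor products, and no reduction to local rings. It proves the following more general statement.

A *profinite ring* is a compact Hausdorff topological ring in which the open ideals form a basis of neighbourhoods of $0$.

**Theorem 2.** *Let $R$ be a profinite ring and $I$ a countable directed set. Let $(J_i)_{i\in I}$ be a decreasing family of closed ideals such that $\bigcap_iJ_i=0$ and each $R_i=R/J_i$ is Noetherian. Write $\iota\colon R\to\varprojlim R_i$ for the natural isomorphism.*

*Let $(A_i)$ be a projective system of $R$-modules with surjective transition maps and with $J_iA_i=0$. Suppose that $X=\varprojlim A_i$ is finitely generated over $R$. Then for every $r\ge0$,*

$$\iota\Big(\overline{\operatorname{Fitt}^r_R(X)}\Big)=\varprojlim_i\operatorname{Fitt}^r_{R_i}(A_i).$$

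*If $X$ is finitely presented, the closure may be omitted.*

Section 3 checks that Theorem 1 is a special case. Section 4, which is not needed for either theorem, shows that the closure in Theorem 1 cannot be omitted in general, but can be omitted whenever the right-hand side is a finitely generated ideal.

Presenting all the $A_i$ on one set of generators is standard, and is done in [GK], [PY] and [BB]. Fact (C) below, as we use it, is the compact analogue of Chevalley's lemma on decreasing sequences of ideals in a complete local ring [Ch].

## 2. Proof of Theorem 2

We first recall the definition of Fitting ideals. Fix $r\ge 0$. For a ring $S$ and a submodule $N\subseteq S^t$, let $D(N)$ be the ideal generated by the minors of size $t-r$ of all matrices whose columns lie in $N$. If $r\ge t$, put $D(N)=S$. For a module $M\cong S^t/N$, one defines

$$\operatorname{Fitt}^r_S(M)=D(N).$$

This does not depend on the presentation [N, §3.1].

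We use two elementary facts.

**(D)** *For an ideal $J\subseteq S$, the ideal $D(N\bmod J)$ of $S/J$ is the image of $D(N)$. In particular, $N'\subseteq N+JS^t$ implies $D(N')\subseteq D(N)+J$.*

Here $N\bmod J$ is the image of $N$ in $(S/J)^t$. The statement holds because a minor is a polynomial in the matrix entries.

**(C)** *Let $(Z_i)$ be a decreasing family of closed subsets of a compact space, indexed by a directed set. An open set $V$ that contains $\bigcap_iZ_i$ contains $Z_i$ for all large $i$.*

Indeed, $V$ and the complements of the $Z_i$ form an open cover, which has a finite subcover.

Fact (C) also confirms that $\iota$ is bijective. An element of $\varprojlim R_i$ is a decreasing family of closed cosets $x_i+J_i$. These have a common point by (C) with $V=\varnothing$, and only one because $\bigcap_i J_i=0$.

**Proof of Theorem 2.**

*Notation.* Each projection $X\to A_i$ is surjective: choose a cofinal chain $i=i_0\le i_1\le\cdots$ and lift successively. Fix a surjection $R^t\to X$, and put

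$$K=\ker(R^t\to X),\qquad K_i=\ker(R^t\to X\to A_i)\supseteq J_iR^t.$$

The $K_i$ decrease. Their intersection is $K$, because $X\subseteq\prod_iA_i$. Put

$$F=D(K)=\operatorname{Fitt}^r_R(X),\qquad F_i=D(K_i)+J_i.$$

Since $A_i\cong R_i^t/(K_i\bmod J_i)$, fact (D) shows that $F_i$ is the preimage in $R$ of $\operatorname{Fitt}^r_{R_i}(A_i)$. The $F_i$ decrease, so these Fitting ideals form a projective system, with limit $\iota(\bigcap_iF_i)$. We must prove that $\overline F=\bigcap_iF_i$.

*The inclusion $\subseteq$.* The ring $R_i$ is Noetherian, compact and Hausdorff. Hence every submodule of $R_i^t$ or of $R_i$ is finitely generated, therefore compact, therefore closed. The modules $K_i$ and $F_i$ are preimages of such submodules, so they are closed. As $F\subseteq F_i$ for every $i$, we get $\overline F\subseteq\bigcap_iF_i$.

*The inclusion $\supseteq$.* Let $U$ be an open ideal of $R$. The open set $K+UR^t$ contains $\bigcap_iK_i$, and $U$ contains $\bigcap_iJ_i$. By (C), there is an index $j$ with

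$$K_j\subseteq K+UR^t\qquad\text{and}\qquad J_j\subseteq U.$$

By (D), it follows that $F_j\subseteq F+U$. Since $U$ was arbitrary,

$$\bigcap_iF_i\ \subseteq\ \bigcap_U\,(F+U)\ =\ \overline F.$$

Finally, if $X$ is finitely presented, choose $R^t\to X$ so that $K$ is finitely generated. By multilinearity of minors, $F$ is then finitely generated. It is therefore compact, and so closed. $\square$

## 3. Theorem 1 is a special case

We use only that $\mathcal O$ is a Noetherian profinite ring in which $p^k\to0$. This is immediate for $p$-admissible rings, local or not. Take $I=\mathbb N^2$ with the product order, and

$$J_{n,m}=\ker(R\to R_{n,m}).$$

The hypotheses of Theorem 2 on the rings are part of the set-up in [PY, §4]. We verify them for completeness.

**The rings.** Each $P_n$ is Noetherian and profinite, so $R$ is profinite. The map $R\to P_n$ is surjective, so $R/J_{n,m}=R_{n,m}$, which is Noetherian. The ideal $J_{n,m}$ is closed, because it is the preimage of a finitely generated, hence compact, ideal of $P_n$.

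**The ideals decrease.** We have $\omega_0=T$ and

$$\omega_{m+1}=(1+\omega_m)^p-1\in\omega_m\cdot(p,\omega_m).$$

Hence $T\mid\omega_m\mid\omega_{m+1}$. For $n'\ge n$ and $m'\ge m$, the map $P_{n'}\to P_n$ therefore induces a map $R_{n',m'}\to R_{n,m}$. Thus $J_{n',m'}\subseteq J_{n,m}$.

**Their intersection is zero.** The same recursion gives $\omega_m\in(p,T)^{m+1}$. Let $U$ be an open ideal of $R$. By the definition of the topology, $U$ contains the preimage of an open ideal $W$ of some $P_n$. The elements $p,T_1,\dots,T_n$ are nilpotent modulo $W$, so $\omega_m(T_1),\dots,\omega_m(T_n)\in W$ for large $m$. For such $m$ we have $J_{n,m}\subseteq U$. As $R$ is Hausdorff, $\bigcap J_{n,m}=0$.

Theorem 2 now gives Theorem 1. $\square$

The same verification applies to $R=P_s$ with $J_m=(\omega_m(T_1),\dots,\omega_m(T_s))$. In that case $X$ is automatically finitely presented. After discarding finitely many initial terms if necessary, this recovers [GK, Theorem 2.1] and [PY, Theorems 2.1 and 3.1].

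Theorem 2 also applies directly to $\mathcal O[[G]]=\varprojlim_n\mathcal O[G_n]$, for any surjective tower of finite abelian groups $G_n$ with limit $G$. This includes the horizontal Iwasawa algebra of [K, Theorem 1].

## 4. When is the closure needed?

In this section $R=\mathcal O[[T_1,T_2,\dots]]$, as in Theorem 1.

**Proposition 3.** *For every local $p$-admissible ring $\mathcal O$, there is a system satisfying the hypotheses of Theorem 1 for which $\operatorname{Fitt}^0_R(X)$ is not closed.*

*Proof.* Let $k$ be the residue field of $\mathcal O$. Let $\mathfrak m$ be the kernel of the map $R\to k$ that reduces the constant term. Take the constant system $A_{n,m}=k^2$. Then $X=R^2/(\mathfrak m\oplus\mathfrak m)$, so $\operatorname{Fitt}^0_R(X)=\mathfrak m^2$. The convergent series

$$f=\sum_{j\ge1}T_{2j-1}T_{2j}$$

lies in the closure of $\mathfrak m^2$.

Suppose that $f=\sum_{l=1}^s a_lb_l$ with $a_l,b_l\in\mathfrak m$. Map this identity to $k[[T_1,\dots,T_{2s+2}]]$ and take the terms of degree two. This gives

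$$\sum_{j=1}^{s+1}T_{2j-1}T_{2j}=\sum_{l=1}^s\alpha_l\beta_l$$

for some linear forms $\alpha_l,\beta_l$ over $k$.

Now compare the matrices of second formal partial derivatives. On the left we get a permutation matrix, of rank $2s+2$. On the right, viewing linear forms as column vectors, we get $\sum_l(\alpha_l\beta_l^{\mathsf T}+\beta_l\alpha_l^{\mathsf T})$, of rank at most $2s$. This is a contradiction in every characteristic, so $f\notin\mathfrak m^2$. $\square$

This behaviour of $\mathfrak m^2$ in infinitely many variables is a familiar phenomenon; compare [St].

The example also shows that the choice of topology matters. The ideal $\mathfrak m^2$ is closed in the $\mathfrak m$-adic topology. That topology therefore differs from the projective limit topology, contrary to an aside at the start of [PY, §4]. Theorem 1 must be read with the projective limit topology, which is the one defined there.

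**Proposition 4.** *In Theorem 1, the closure may be omitted whenever the ideal $\varprojlim\operatorname{Fitt}^r_{R_{n,m}}(A_{n,m})$ is finitely generated.*

*Proof.* An element of $R$ is a unit exactly when its constant term is a unit, since this holds in each $P_n$. So the Jacobson radical $\mathfrak r$ of $R$ is the preimage of that of $\mathcal O$. In particular, $\mathfrak r$ is compact and $R/\mathfrak r$ is finite.

Put $F=\operatorname{Fitt}^r_R(X)$ and $L=\overline F$. By Theorem 1 and the hypothesis, $L=(g_1,\dots,g_s)$ for some $g_l\in R$. The submodule $\mathfrak rL=\sum_l\mathfrak rg_l$ is compact and has finite index in $L$, so it is open in $L$. Since $F$ is dense in $L$, we have $L=F+\mathfrak rL$. Nakayama's lemma, applied to the finitely generated module $L/F$, gives $L=F$. $\square$

The case in which the limit ideal is generated by a single non-zero-divisor is treated in [PY, Appendix B].
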